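\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{lmodern}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Ch}{\mathit{Ch}}
\newcommand{\Hom}{\mathit{Hom}}
\newcommand{\End}{\mathit{End}}
\newcommand{\id}{\mathit{id}}
\newcommand{\ev}{\mathit{ev}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title[Homotopy invariance for algebras over a prop]{A short proof of homotopy invariance for classifying spaces of algebras over a prop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yalin's theorem that weakly equivalent cofibrant dg props have weakly equivalent classifying spaces of algebras. The homotopy inverse comes from a section of one explicit surjective quasi-isomorphism of props. The proof works over any field, and extends to colored props and to algebras in monoidal model categories over chain complexes. It assumes that each prop has non-empty inputs or non-empty outputs. The original statement omits this hypothesis in characteristic zero, and we show by an elementary example that it is false without it.

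\textit{AMS}: 18M85; 18N40; 55U10.
\end{abstract}
\maketitle

\section*{Introduction}

Props, due to Adams and Mac Lane \cite{ML}, describe algebraic structures whose operations $X^{\otimes m}\to X^{\otimes n}$ may have several outputs. Associative, Lie and Frobenius bialgebras are standard examples. The homotopy version of such a structure is defined by passing to a cofibrant resolution of the prop, and one wants to know that the choice of resolution does not matter. For operads this follows from a Quillen equivalence between categories of algebras \cite{BM}. Algebras over a prop usually carry no model structure, and Yalin \cite{Y1} compared their classifying spaces instead. The aim of this note is a short proof of his invariance theorem.

Let $\Ch$ be the category of $\mathbb{Z}$-graded chain complexes over a field $\K$. For a prop $P$ in $\Ch$, let $w\Ch^P$ be the category of $P$-algebras and their quasi-isomorphisms, and let $\N w\Ch^P$ be its nerve. One says that $P$ has \emph{non-empty outputs} if its only operations with no output are the scalars $P(0,0)=\K$, and similarly for inputs.

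\begin{thm}\label{main}
Let $\K$ be any field. Let $\varphi:P\stackrel{\sim}{\to}Q$ be a weak equivalence between cofibrant props, each of which has non-empty inputs or non-empty outputs. Then restriction along $\varphi$ induces a homotopy equivalence
\[
\N\varphi^*:\N w\Ch^Q\stackrel{\sim}{\longrightarrow}\N w\Ch^P .
\]
\end{thm}

Yalin imposes the condition on inputs or outputs only in positive characteristic. In characteristic zero, \cite[Theorem 0.1]{Y1} is stated for all cofibrant props. \emph{We do not prove that unrestricted statement, because it is false.} Let $Q$ be freely generated by two operations $a\in Q(0,1)$ and $b\in Q(1,0)$ of degree $0$, together with their differentials. The map from the initial prop to $Q$ is a weak equivalence between cofibrant props. A $Q$-algebra is a complex $X$ with an arbitrary vector $a\in X_0$ and an arbitrary linear form $b$ on $X_0$. The number $b(a)$ is preserved by every morphism of $Q$-algebras, and it can take any value on the complex $X=\K$. So $\N w\Ch^Q\to\N w\Ch$ is not injective on $\pi_0$.

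We show in Section 4 that the hypothesis of Theorem \ref{main} is the weakest restriction on the biarities of generators that makes the statement true. The original argument also needs a restriction. The proof of \cite[Lemma 2.8]{Y1} uses the surjectivity of a map $Z^{\otimes n}\to\K\oplus\K$, which fails for $n=0$.

Our construction owes much to earlier work. Fresse \cite[Section 8]{Fr} used endomorphism props of diagrams to connect homotopic structures on a fixed object by weak equivalences. Yalin made this functorial by substituting the abstract prop for the endomorphism prop of the object, and we take that idea from him. Our prop $E$ is his $\End_{Z(Q)}$ for a smaller interval $Z$, and our prop $R$ is a variant of his $\End_{\mathcal{Z}(Q)}$ with $\varphi$ built into one end. The formal category of Section 2.2 is an elementary relative of those in \cite{Y3}. For operads, tensoring with an interval in this way appears in \cite[Section 3.1]{BF} and \cite[Section 4]{Sm}. The shape of $R$ is that of the mapping path object in Brown's factorization lemma \cite{Br}.

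The simplification lies in how these objects are used. The proof in \cite{Y1} builds a third prop of diagrams to obtain functorial path objects of algebras. It then uses a cylinder on the prop to compare homotopic morphisms, treats acyclic cofibrations, and concludes by Brown's lemma. All these steps disappear here. One exact sequence shows that $R\to Q$ is a surjective quasi-isomorphism, and a section of it provides both the inverse functor and the homotopy. We know of no other proof of the theorem. The refinement in \cite{Y2} takes it as an input, and the recent rectification theorem of Petersen, Roca i Lucio and Yalin \cite{PRY}, proved by induction over cells, concerns the special case of coalgebras over operads.

\medskip

\textit{Organization}: Section 1 fixes the conventions. Section 2 proves Theorem \ref{main} and extends it to model categories over $\Ch$. Section 3 treats colored props, and Section 4 contains the counterexamples.

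\section{Recollections}

\subsection{Props and their algebras}

A \emph{prop} $P$ is a strict symmetric monoidal dg category with object set $\mathbb{N}$ and $m\otimes n=m+n$. Its complex of morphisms from $m$ to $n$ is written $P(m,n)$. A \emph{$P$-algebra} is a complex $X$ with a prop morphism $p\mapsto p_X$ from $P$ to $\End_X$, where $\End_X(m,n)=\Hom(X^{\otimes m},X^{\otimes n})$. A morphism of $P$-algebras is a chain map $g:X\to Y$ such that $g^{\otimes n}p_X=p_Y\,g^{\otimes m}$ for all $p\in P(m,n)$. These form the category $\Ch^P$.

\begin{defn}
A prop $P$ has \emph{non-empty outputs} if $P(0,0)=\K$ and $P(m,0)=0$ for $m\geq1$. It has \emph{non-empty inputs} if $P(0,0)=\K$ and $P(0,n)=0$ for $n\geq1$.
\end{defn}

In any prop, the components with $n\geq1$ and the multiples of $\id_0$ are together closed under composition and tensor product. We call this subprop the \emph{truncation}.

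\subsection{Cofibrant props}

Weak equivalences and fibrations of props are the componentwise quasi-isomorphisms and surjections. In characteristic zero they define a model structure on the category of all props \cite[Theorem 5.5]{Fr}. Over any field they define a semi-model structure on props with non-empty outputs, and another on props with non-empty inputs \cite[Theorem 4.9]{Fr}. ``Cofibrant'' refers to whichever of these structures applies. The proof of Theorem \ref{main} uses only the following instance of the lifting axiom.

\begin{itemize}
\item[(S)] If $Q$ is a cofibrant prop with non-empty outputs, then every surjective weak equivalence $R\to Q$ from a prop with non-empty outputs has a section. The same holds for inputs.
\end{itemize}

\subsection{Classifying spaces}

For functors between categories of algebras that preserve weak equivalences, write $F\simeq G$ if they are joined by a zigzag of natural weak equivalences. This relation is compatible with composition. A natural transformation induces a homotopy on nerves, so $F\simeq G$ implies that $F$ and $G$ induce homotopic maps of classifying spaces. As usual, nerves are formed in a sufficiently large universe.

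\section{Invariance of the classifying space}

\subsection{The key statement}

We first construct a one-sided inverse of $\varphi^*$. This requires no hypothesis on $P$.

\begin{prop}\label{key}
Let $\varphi:P\to Q$ be a weak equivalence of props, where $Q$ is cofibrant with non-empty inputs or non-empty outputs. There is a weak equivalence $\psi:Q\to P$ such that $\psi^*\varphi^*\simeq\id$ on $\Ch^Q$.
\end{prop}

We will define a prop $R$ that acts on the diagram $X\leftarrow Z\otimes X\to X$ for every $Q$-algebra $X$, through $P$ on the left and through $Q$ on the right. We then split the projection $R\to Q$. In Sections 2.2 and 2.3, the prop $Q$ has non-empty outputs.

\subsection{The interval $Z$ and the prop $E$}

Let $Z$ be the complex of cochains on an interval. It has a basis $z_0,z_1$ in degree $0$ and $w$ in degree $-1$, with $dz_1=w=-dz_0$. Define chain maps $e_0,e_1:Z\to\K$ by $e_i(z_j)=\delta_{ij}$. The homology of $Z$ has basis $[z_0+z_1]$, and both $e_0$ and $e_1$ send this class to $1$.

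Let $\Ch\otimes Q$ be the tensor product of the symmetric monoidal dg categories $\Ch$ and $Q$. Its objects are the pairs $(V,m)$, and
\[
\Hom\big((V,m),(W,n)\big)=\Hom(V,W)\otimes Q(m,n).
\]
Composition, tensor product and symmetry are defined factorwise, with Koszul signs. A $Q$-algebra $X$ gives a symmetric monoidal dg functor
\[
\ev_X:\Ch\otimes Q\to\Ch,\qquad (V,m)\mapsto V\otimes X^{\otimes m},\qquad u\otimes q\mapsto u\otimes q_X ,
\]
which is natural in $X$.

The endomorphism prop of the object $(\K,1)$ is $Q$. Let $E$ be the endomorphism prop of $(Z,1)$, so that
\[
E(m,n)=\Hom(Z^{\otimes m},Z^{\otimes n})\otimes Q(m,n).
\]
Through $\ev_X$, the prop $E$ acts on $Z\otimes X$, naturally in $X$. We also write $e_i$ for the morphism $e_i\otimes\id:(Z,1)\to(\K,1)$.

\subsection{The prop $R$}

Consider the triples $(p,f,q)\in P(m,n)\times E(m,n)\times Q(m,n)$ for which the following diagram commutes in $\Ch\otimes Q$:
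\begin{equation}\label{sq}
\vcenter{\xymatrix@C=3.5em{
(\K,m)\ar[d]_{\varphi(p)} & (Z^{\otimes m},m)\ar[l]_-{e_0^{\otimes m}}\ar[r]^-{e_1^{\otimes m}}\ar[d]^{f} & (\K,m)\ar[d]^{q}\\
(\K,n) & (Z^{\otimes n},n)\ar[l]^-{e_0^{\otimes n}}\ar[r]_-{e_1^{\otimes n}} & (\K,n)
}}
\end{equation}
They form a subcomplex, because the $e_i$ are cycles of degree $0$. Such diagrams can be composed and tensored, and they commute for identities and symmetries. Hence these triples form a subprop of $P\times E\times Q$. Let $R$ be its truncation.

\begin{lem}\label{proj}
The projections $\pi_P:R\to P$ and $\pi_Q:R\to Q$ are weak equivalences, and $\pi_Q$ is surjective.
\end{lem}

\begin{proof}
In biarity $(m,0)$, the map $\pi_Q$ is an isomorphism and $\varphi\pi_P=\pi_Q$, so the claim holds.

Let $n\geq1$ and put $M=\Hom(Z^{\otimes m},\K)\otimes Q(m,n)$. By definition, $R(m,n)$ is the kernel of the chain map
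\begin{align*}
\lambda:P(m,n)\oplus E(m,n)\oplus Q(m,n)&\longrightarrow M\oplus M,\\
(p,f,q)&\longmapsto\big(e_0^{\otimes n}f-\varphi(p)\,e_0^{\otimes m},\ e_1^{\otimes n}f-q\,e_1^{\otimes m}\big).
\end{align*}
Since $n\geq1$, we have $e_i^{\otimes n}(z_j^{\otimes n})=\delta_{ij}$, so $(e_0^{\otimes n},e_1^{\otimes n}):Z^{\otimes n}\to\K\oplus\K$ is surjective. Therefore $\lambda$ is already surjective on the summand $E(m,n)$. In particular every pair $(p,q)$ extends to an element of $R(m,n)$, and $\pi_Q$ is surjective.

Put $H=H_*Q(m,n)$. The map $\varphi$ identifies $H_*P(m,n)$ with $H$. By the K\"unneth formula, the basis $[z_0+z_1]$ of $H_*Z$ identifies $H_*E(m,n)$ and $H_*M$ with $H$. Both $e_i$ send this basis to $1$, so $H_*\lambda$ becomes
\[
H\oplus H\oplus H\longrightarrow H\oplus H,\qquad(x,y,z)\longmapsto(y-x,\ y-z).
\]
This map is surjective. The long exact homology sequence thus identifies $H_*R(m,n)$ with its kernel, the diagonal $x=y=z$. Both projections map the diagonal isomorphically onto $H$.
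\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Proposition \ref{key}]
Suppose that $Q$ has non-empty outputs. By Lemma \ref{proj} and (S), the map $\pi_Q$ has a section
\[
(\psi,\theta,\id):Q\longrightarrow R\subset P\times E\times Q .
\]
This section and $\pi_P$ are weak equivalences, hence so is their composite $\psi$.

For a $Q$-algebra $X$, let $Q$ act on $Z\otimes X$ through $\theta:Q\to E$. This defines an endofunctor of $\Ch^Q$. Apply $\ev_X$ to the diagram \eqref{sq} of each triple $(\psi(q),\theta(q),q)$. The result says that
\[
\psi^*\varphi^*X\xleftarrow{\ e_0\otimes X\ }Z\otimes X\xrightarrow{\ e_1\otimes X\ }X
\]
are morphisms of $Q$-algebras. They are quasi-isomorphisms and are natural in $X$, so $\psi^*\varphi^*\simeq\id$.

If $Q$ has non-empty inputs, replace $Z$ by its dual $Z^\vee$ and $e_i$ by its transpose $e_i^\vee:\K\to Z^\vee$. Reverse the horizontal arrows of \eqref{sq}, and truncate at $m=0$ instead of $n=0$. The transposition isomorphism
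\[
\Hom\big((Z^\vee)^{\otimes m},(Z^\vee)^{\otimes n}\big)\cong\Hom(Z^{\otimes n},Z^{\otimes m})
\]
turns the new map $\lambda$ into the previous one, with $m$ and $n$ exchanged in the powers of $Z$. So the proof of Lemma \ref{proj} applies, and a section of $\pi_Q$ gives natural quasi-isomorphisms $\psi^*\varphi^*X\to Z^\vee\otimes X\leftarrow X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{key} gives a weak equivalence $\psi:Q\to P$ with $\psi^*\varphi^*\simeq\id$. By the hypothesis on $P$, the proposition also applies to $\psi$, and gives $\chi:P\to Q$ with $\chi^*\psi^*\simeq\id$. Then $\varphi^*\simeq\chi^*\psi^*\varphi^*\simeq\chi^*$, whence $\varphi^*\psi^*\simeq\id$. Thus $\N\psi^*$ is a homotopy inverse of $\N\varphi^*$.
\end{proof}

\begin{rem}
The zigzags above are natural with respect to all morphisms of algebras. Hence $\varphi^*$ and $\psi^*$ induce inverse equivalences between the $\infty$-categorical localizations of $\Ch^Q$ and $\Ch^P$ at the quasi-isomorphisms. This recovers the main theorem of \cite{Y2} under the hypothesis of Theorem \ref{main}.
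\end{rem}

\subsection{Algebras in a model category over $\Ch$}

Let $\mathcal{E}$ be a symmetric monoidal model category over $\Ch$, as in \cite[Section 1.1]{Y1}. There is a symmetric monoidal functor $\eta:\Ch\to\mathcal{E}$, and the action $V\otimes X=\eta(V)\otimes X$ satisfies the pushout-product axiom. The right adjoints of the functors $-\otimes X$ enrich $\mathcal{E}$ over $\Ch$, which allows one to define $P$-algebras in $\mathcal{E}$. Let $w(\mathcal{E}^c)^P$ be the category of $P$-algebras with cofibrant underlying object and their weak equivalences.

\begin{thm}\label{gen}
For $\varphi$ as in Theorem \ref{main}, the map $\N\varphi^*:\N w(\mathcal{E}^c)^Q\to\N w(\mathcal{E}^c)^P$ is a homotopy equivalence.
\end{thm}

\begin{proof}
The props $E$ and $R$ do not depend on $\mathcal{E}$, and the same formula defines $\ev_X$ with values in $\mathcal{E}$. It remains to see that, for $X$ cofibrant, the zigzags of Section 2.4 consist of weak equivalences between cofibrant objects. The maps $e_i^\vee$ and the map $s:\K\to Z$, $1\mapsto z_0+z_1$, are acyclic cofibrations. By the pushout-product axiom, so are $e_i^\vee\otimes X$ and $s\otimes X$. Since $e_is=\id$, the maps $e_i\otimes X$ are weak equivalences.
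\end{proof}

\section{Colored props}

Fix a set $C$ of colors. A $C$-colored prop has the words in $C$ as objects, and an algebra over it is carried by a family $(X_c)_{c\in C}$. Non-empty inputs and outputs are defined as before, with the empty word in place of $0$. In characteristic zero, $C$-colored props form a model category with componentwise weak equivalences and fibrations \cite[Theorem 1.1]{JY}, so (S) holds for them.

\begin{thm}
In characteristic zero, Theorems \ref{main} and \ref{gen} hold for $C$-colored props.
\end{thm}

\begin{proof}
Use the morphisms $e_i:(Z,c)\to(\K,c)$ of $\Ch\otimes Q$ for all $c\in C$. For words $\underline{c}$ and $\underline{d}$ of lengths $m$ and $n$, put
\[
E(\underline{c},\underline{d})=\Hom(Z^{\otimes m},Z^{\otimes n})\otimes Q(\underline{c},\underline{d}),
\]
and define $R$ by \eqref{sq}. The proof of Lemma \ref{proj} treats one component at a time and is unchanged. Section 2.4 then applies to the family $(Z\otimes X_c)_{c\in C}$, or to $(Z^\vee\otimes X_c)_{c\in C}$ in the case of inputs.
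\end{proof}

\section{Afterword: the hypothesis is necessary}

Let $\K$ have characteristic zero, and work in the model category of all props. The initial prop $I$ satisfies $\Ch^I=\Ch$. Let $F(a,b)$ be the prop freely generated by two elements $a,b$ of prescribed biarities and degrees, together with their differentials. A morphism from $F(a,b)$ to a prop is an arbitrary choice of two elements with those biarities and degrees. So $I\to F(a,b)$ lifts against every surjection and is an acyclic cofibration. In particular it is a weak equivalence between cofibrant props.

\begin{prop}\label{counter}
Let $m,n\geq0$, and let $a$ and $b$ have degree $0$ and biarities $(0,n)$ and $(m,0)$. Then $\N w\Ch^{F(a,b)}\to\N w\Ch$ is not injective on $\pi_0$.
\end{prop}

\begin{proof}
Define an operation $c$ of biarity $(0,0)$ by $c=b^{\otimes n}\circ a^{\otimes m}$ if $m,n\geq1$, by $c=a$ if $n=0$, and by $c=b$ if $m=0<n$. It acts on each algebra $X$ as a scalar $c_X$. If $g:X\to Y$ is a morphism of algebras, then $c_X=c_Y$, because $g^{\otimes0}=\id_{\K}$. On the complex $X=\K$, let $a$ and $b$ both act by $0$, or both act by $1$. These two algebras have the same underlying complex. Their scalars $c_X$ are $0$ and $1$, so they lie in different components.
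\end{proof}

Now fix a set $S\subset\mathbb{N}^2$, and consider the cofibrant props generated by operations with biarities in $S$. If $S$ contains no pair $(m,0)$, or no pair $(0,n)$, then Theorem \ref{main} applies to every weak equivalence between them. Otherwise Proposition \ref{counter} gives a counterexample among them. Thus Theorem \ref{main} covers exactly the sets $S$ for which homotopy invariance holds.

\begin{rem}
The failure persists for non-negatively graded props, even when all algebras have the same scalars. Let $a$ and $b$ have degree $1$ and biarities $(0,2)$ and $(2,0)$. The scalars of any algebra then factor through $H_0F(a,b)(0,0)=\K$. Put $\gamma=da$, $\beta=db$ and $t=(\beta\otimes1)(1\otimes\gamma)$. For a morphism of algebras $g:X\to Y$, the map
\[
h=(\beta_Y\otimes1)(1\otimes g\otimes1)(1\otimes\gamma_X):Y\to X
\]
satisfies $hg=t_X$ and $gh=t_Y$. So whether $t_X$ is nilpotent depends only on the component of $X$.

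Take $X=D\oplus D^\vee$, where $D$ is a non-zero acyclic complex of finite total dimension. Since $X\cong X^\vee$, coevaluation and evaluation give cycles $\gamma_X$ and $\beta_X$ with $t_X=\id$. They are boundaries because $X$ is acyclic, so they come from an algebra structure on $X$. The structure with $a_X=0$ and $b_X=0$ has $t_X=0$, and therefore lies in another component.
\end{rem}

\end{document}
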